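\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact mobility edges in the Kronig-Penney model with correlated
compositional and structural disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Kronig-Penney model with weak disorder in the strengths and
spacings of the barriers. Suitable correlations are known to cancel the
inverse localisation length in chosen energy windows, but only to finite
order in the disorder strength $\sigma$. We prove that a stationary
correction of the disorder, of size $O(\sigma^{2})$, makes the cancellation
exact. The corrected disorder is mixing and has the prescribed correlators
to leading order. In the chosen windows the spectrum is purely absolutely
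continuous, and the transmission coefficient is $1-O(\sigma^{2})$ for every
realisation and every sample length. Where the second-order theory predicts
localisation the spectrum is singular, and the second-order formula holds in
the mean over the energy. The method also yields an Anderson model with a
mixing potential and absolutely continuous spectrum.
\end{abstract}

Pacs: 73.20.Fz, 73.20.Jc, 71.23.An

\section{Introduction}

The inverse localisation length of a weakly disordered chain is proportional,
to leading order, to the power spectrum of the disorder at twice the
wavevector. Izrailev and Krokhin pointed out that one can therefore design
windows of transparency by filtering a white noise~\cite{IK}. The idea was
extended to arrays of barriers~\cite{IKU} and tested in microwave
guides~\cite{Kuhl}; see~\cite{IKM} for a review.

For the Kronig-Penney model with both compositional and structural disorder
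the theory was developed by Hern\'andez-Herrej\'on, Izrailev and
Tessieri~\cite{HIT08,HIT}. By factorising noise-angle correlators they
obtained the second-order Lyapunov exponent for arbitrary self- and
cross-correlations. They also gave a linear filter which makes this
expression vanish in pre-assigned windows.

Mobility edges of this kind are only effective, because multiple scattering
in general restores localisation at fourth order~\cite{Tes,Lugan}. The
problem has recently been revisited for ``stealthy'' disorder. Widening the
gap of the power spectrum pushes the first non-zero term to a high, but
finite, order~\cite{Vanoni}. Simulations of layered media could not
distinguish a very small exponent from a vanishing one~\cite{Klatt}, and the
latest calculation for delta barriers finds a fourth-order
residue~\cite{Yuan}.

Rigorous results also leave little room for extended states. Absolutely
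continuous (a.c.) spectrum requires a potential which is determined by its
past~\cite{Kot84}, and it is absent for many potentials which have this
property~\cite{KKS}. If the site energy of a tight-binding chain is a
non-constant H\"older function of a sequence of coin tosses, the zeros of the
Lyapunov exponent form a discrete set~\cite{ADZ}. On the other side, there
are ergodic operators with a.c. spectrum which are not almost
periodic~\cite{Avila,VY}; Avila's examples are weakly mixing. Transparent
irregular structures have also been built from wells of special shape and by
supersymmetric transformations~\cite{RC,Yu}. These constructions do not start
from a prescribed power spectrum.

Here we show that the mobility edges of~\cite{HIT} can be made exact. We add
to the filtered noise, of strength $\sigma$, a nonlinear function of the same
noise, of size $O(\sigma^{2})$. For every sufficiently small $\sigma$ the
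Lyapunov exponent then vanishes identically in the chosen windows. We prove
that the formula of~\cite{HIT} still gives the leading term of the exponent,
in the $L^{1}$ sense, and that a.c. and singular spectrum coexist in a band
without gaps. To our knowledge this is the first construction of true
mobility edges for mixing disorder with prescribed leading-order correlators.

In Sec.~\ref{model} we introduce the model and its transfer map. The
correction is constructed in Sec.~\ref{design}. Sec.~\ref{states} deals with
the localisation length and the nature of the states, and
Sec.~\ref{transport} with finite samples. Sec.~\ref{conclusions} summarises
the results and their limits.

\section{The model and its transfer map}
\label{model}

\subsection{Definition of the model}

With $\hbar^{2}/2m$ and the lattice step set to one, the Schr\"odinger
equation reads
\begin{equation}
-\psi''+\sum_{n}(U+u_{n})\,\delta(x-d_{n})\,\psi=E\psi ,
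\qquad d_{n+1}-d_{n}=1+\Delta_{n},
\label{kp}
\end{equation}
where $U>0$, $d_{0}=0$ and $E=q^{2}$. We collect the two disorders in the
vector $v_{n}=(u_{n},\Delta_{n})$. We fix one band of the clean lattice and
label its interior by the Bloch vector $k\in(0,\pi)$:
\begin{equation}
\cos k=\cos q+\frac{U}{2}\,s(k),\qquad s(k)=\frac{\sin q}{q}.
\label{band}
\end{equation}
The function $E(k)$ is analytic, with $E'\neq0$. Since $s=0$ implies
$|\cos k|=1$, the function $s(k)$ has no zeros and thus has a constant sign.
Sets of energies will be identified with the corresponding sets of values of
$k$.

The source of randomness is a sequence $Y$ of independent vectors $Y_{n}$,
uniformly distributed in $[-\sqrt3,\sqrt3]^{2}$, so that their covariance is
the identity. Given real $2\times2$ matrices $\alpha_{j}$ with
$\sum_{j}(1+|j|)\|\alpha_{j}\|<\infty$, we put
\begin{equation}
\xi_{n}=\sum_{j}\alpha_{j}Y_{n-j},\qquad
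\hat\alpha(k)=\sum_{j}\alpha_{j}e^{-2ijk}.
\label{filter}
\end{equation}
The recipe of~\cite{HIT}, for power spectra $W_{1},W_{2}$ and
cross-correlation parameter $\eta$, is $v=\sigma\xi$ with
\begin{equation}
\sigma\hat\alpha=
\begin{pmatrix}\sqrt{\langle u^{2}\rangle W_{1}}&0\\
0&\sqrt{\langle\Delta^{2}\rangle W_{2}}\end{pmatrix}
\begin{pmatrix}\cos\eta&\sin\eta\\ \sin\eta&\cos\eta\end{pmatrix}.
\label{recipe}
\end{equation}
Our condition on $\alpha_{j}$ admits all spectra with smooth square roots.
Below, $C$ denotes constants which may depend on $U$, the band, the filter
and the energy windows, but not on $\sigma$, the site or the realisation.

\subsection{The Hamiltonian map in the Bloch basis}

The vector $(\psi,\psi')$ is carried from $d_{n}^{-}$ to $d_{n+1}^{-}$ by the
matrix ${\bf T}(k,v_{n})$, where
\[
{\bf T}(k,v)=e^{(1+\Delta){\bf H}}\,e^{(U+u){\bf N}},\qquad
{\bf H}=\begin{pmatrix}0&1\\-q^{2}&0\end{pmatrix},\quad
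{\bf N}=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
As in~\cite{IKU,HIT}, we reduce the clean map to a rotation. Let
\[
A(k,v)={\bf P}^{-1}{\bf T}(k,v){\bf P},\qquad
{\bf P}=\begin{pmatrix}1&1\\a_{+}&a_{-}\end{pmatrix},\qquad
a_{\pm}=-\frac U2\pm i\,\frac{\sin k}{s}.
\]
Then $A(k,0)=R(k)$, with $R(\varphi)={\rm diag}(e^{i\varphi},e^{-i\varphi})$.
The matrix $A$ is analytic in $(k,v)$ and belongs to $SU(1,1)$ when the
arguments are real.

Write $A(k,v)=R(k)[1+\Gamma v+O(|v|^{2})]$. Eq.~(\ref{band}) gives
$a_{-}^{2}+q^{2}=Ue^{ik}/s$, and one finds
\[
({\bf P}^{-1}{\bf N}{\bf P})_{12}=\frac{s}{2i\sin k},\qquad
({\bf P}^{-1}{\bf H}{\bf P})_{12}=-\frac{Ue^{ik}}{2i\sin k}.
\]
Moving $R(k)$ to the left multiplies the second entry by $e^{-2ik}$. The
backscattering amplitude is therefore
\begin{equation}
(\Gamma v)_{12}=c(k)\cdot v,\qquad
c(k)=\frac{1}{2i\sin k}\left(s(k),\,-Ue^{-ik}\right),
\label{coupling}
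\end{equation}
where the dot product involves no complex conjugation.

For stationary ergodic disorder the Lyapunov exponent is
\begin{equation}
\lambda(k)=\inf_{N}\frac1N
\left\langle\log\|A(k,v_{N-1})\cdots A(k,v_{0})\|\right\rangle ,
\label{lyap}
\end{equation}
and the inverse localisation length is $\lambda/(1+\langle\Delta\rangle)$.
The second-order prediction for $\lambda$ is $\sigma^{2}\Lambda$, with
\begin{equation}
\Lambda(k)=\tfrac12\,\bigl|\hat\alpha(k)^{T}c(k)\bigr|^{2}.
\label{born}
\end{equation}
For the filter~(\ref{recipe}) this is the formula of~\cite{HIT},
\[
\sigma^{2}\Lambda=
\frac{s^{2}\langle u^{2}\rangle W_{1}+U^{2}\langle\Delta^{2}\rangle W_{2}
-2sU\sqrt{\langle u^{2}\rangle\langle\Delta^{2}\rangle W_{1}W_{2}}\,
\cos k\,\sin2\eta}{8\sin^{2}k}.
\]

\section{Design of exactly transparent windows}
\label{design}

Let $J\subset(0,\pi)$ be a compact set such that $\Lambda=0$ in a
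neighbourhood of $J$. We look for a disorder $v=\sigma\xi+O(\sigma^{2})$ and
a bounded, site-dependent change of basis which turns every $A(k,v_{n})$
into a rotation, for all $k\in J$ at once.

We use a Newton iteration. Adjusting counterterms during such an iteration is
an idea of Moser~\cite{Moser}, and conjugation to non-constant rotations was
used for quasi-periodic potentials in~\cite{AFK}. The new ingredient is the
solution of the linearised problem for arbitrary bounded sequences and a
continuum of energies. No probability is used in this section.

\subsection{Removal of non-resonant backscattering}

Let $\Omega(r)$ be the set of complex $k$ at distance less than $r$ from $J$,
and let $J(r)=\Omega(r)\cap\mathbb R$. For a sequence of functions, $|f|_{r}$
denotes the supremum of $|f_{n}(k)|$ over $n$ and $k\in\Omega(r)$. We choose
$r_{0}<1$ so small that $\Lambda=0$ on $J(r_{0})\subset(0,\pi)$ and that all
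the analytic functions attached to the clean lattice extend boundedly to
$\Omega(r_{0})$. We set
\[
\delta_{\nu}=\frac{r_{0}}{12(\nu+1)^{2}},\qquad
r_{\nu+1}=r_{\nu}-3\delta_{\nu},
\]
so that $r_{\nu}>r_{0}/2$. The symbol $M_{\nu}$ stands for
$\exp(C/\delta_{\nu}^{2})$, where $C$ is independent of $\nu$ but may differ
between formulae.

At stage $\nu$ we have a real sequence $v$ and functions
$B_{n},X_{n},\varphi_{n}$, holomorphic in $\Omega(r_{\nu})$, such that
\begin{equation}
B_{n+1}^{-1}A(k,v_{n})B_{n}=R(\varphi_{n})\,e^{X_{n}}.
\label{stage}
\end{equation}
For real $k$ these functions take values in $SU(1,1)$, $su(1,1)$ and
$\mathbb R$, respectively. We put $\varepsilon_{\nu}=|X|_{r_{\nu}}$ and
$g_{n}=(X_{n})_{12}$. For $f\in\mathbb R^{2}$ we define
\[
\Gamma_{n}f=B_{n}^{-1}A(k,v_{n})^{-1}\,[f\cdot\partial_{v}A(k,v_{n})]\,B_{n},
\qquad c_{n}\cdot f=(\Gamma_{n}f)_{12}.
\]
Stage $0$ is the clean lattice: $v=0$, $B=1$, $X=0$, $\varphi_{n}=k$ and
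$c_{n}=c$. We denote by $t_{\mu}$ the largest of the norms
$|\cdot|_{r_{\mu}}$ of the changes of $v_{n},B_{n},\varphi_{n},c_{n}$ between
stages $\mu-1$ and $\mu$. For the moment we assume that
$\sum_{\mu\le\nu}t_{\mu}/\delta_{\mu}$ is small. Then $v$, $B-1$ and
$\varphi-k$ are small, and Cauchy's estimate gives
\begin{equation}
|\partial_{k}\varphi_{n}-1|\le1/2\quad\mbox{in }\Omega(r_{\nu}-\delta_{\nu}).
\label{twist}
\end{equation}

To reach the next stage we replace $v_{n}$ with $v_{n}+f_{n}$ and $B_{n}$
with $B_{n}e^{Z_{n}}$, where
\[
Z_{n}=\begin{pmatrix}0&z_{n}\\z_{n}^{*}&0\end{pmatrix},\qquad
z^{*}(k)=\overline{z(\bar k)}.
\]
Up to terms quadratic in $X,f,Z$, the left-hand side of~(\ref{stage}) becomes
\begin{equation}
R(\varphi_{n})\left[1+X_{n}+\Gamma_{n}f_{n}+Z_{n}
-R(\varphi_{n})^{-1}Z_{n+1}R(\varphi_{n})\right].
\label{linear}
\end{equation}
Both off-diagonal entries vanish if
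\begin{equation}
z_{n+1}=e^{2i\varphi_{n}}(z_{n}+h_{n}),\qquad h_{n}=g_{n}+c_{n}\cdot f_{n}.
\label{homological}
\end{equation}

Define $\Phi_{0}=0$, $\Phi_{n+1}=\Phi_{n}+\varphi_{n}$ and
$e_{n}=e^{-2i\Phi_{n}}$. By~(\ref{twist}), $\im\varphi_{n}/\im k\ge1/2$.
Off the real axis, Eq.~(\ref{homological}) therefore has the holomorphic
solution
\begin{equation}
z_{n}=\sum_{m<n}h_{m}\frac{e_{m}}{e_{n}}\quad(\im k>0),\qquad
z_{n}=-\sum_{m\ge n}h_{m}\frac{e_{m}}{e_{n}}\quad(\im k<0),
\label{series}
\end{equation}
which satisfies $|z_{n}|\le2|h|_{r_{\nu}}/|\im k|$.

We have to match the two halves. Multiply a term of~(\ref{series}) by a test
function of $\re k$ supported in $J(r_{\nu}-2\delta_{\nu})$ and integrate by
parts twice. The derivative of the phase $(\Phi_{m}-\Phi_{n})/(m-n)$ has
modulus at least $1/2$, and its higher derivatives are bounded. The result is
thus $O((1+|m-n|)^{-2})$, uniformly as $\im k\to0$. Hence the boundary values
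exist as distributions and can be taken term by term. They coincide if
\begin{equation}
\sum_{n}(g_{n}+c_{n}\cdot f_{n})\,e_{n}=0
\quad\mbox{as a distribution on }J(r_{\nu}-2\delta_{\nu}).
\label{criterion}
\end{equation}
A function which is holomorphic off the real axis, is $O(1/|\im k|)$ and has
equal distributional boundary values extends holomorphically across the
axis~\cite[Sec.~3.1]{Hor}. So~(\ref{criterion}) makes $z_{n}$ holomorphic in
$\Omega(r_{\nu}-2\delta_{\nu})$.

To bound $z_{n}$ near the axis, take $x\in J(r_{\nu+1})$ and
$\rho=\delta_{\nu}/2$. On the circle $|k-x|=\rho$ one has
$|\rho^{2}-(k-x)^{2}|=2\rho|\im k|$. The maximum principle, applied to
$[\rho^{2}-(k-x)^{2}]z_{n}$, bounds $z_{n}$ for $|k-x|\le\rho/2$. Together
with the bound off the axis, this gives
\[
|z|_{r_{\nu+1}}\le C|h|_{r_{\nu}}/\delta_{\nu}.
\]

The bracket in~(\ref{linear}) now equals
$1+{\rm diag}(i\omega_{n},-i\omega_{n})$, with $\omega_{n}$ real for real
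$k$. We add $\omega_{n}$ to $\varphi_{n}$ and define the new $X_{n}$
by~(\ref{stage}). We conclude that any bounded real $f$
obeying~(\ref{criterion}) produces a stage $\nu+1$ with
\begin{equation}
t_{\nu+1}\le M_{\nu}(\varepsilon_{\nu}+\sup|f_{n}|),\qquad
\varepsilon_{\nu+1}\le M_{\nu}(\varepsilon_{\nu}+\sup|f_{n}|)^{2},
\label{step}
\end{equation}
provided that the first of these bounds is small.

\subsection{Cancellation of resonant backscattering}

Condition~(\ref{criterion}) says that the total backscattering amplitude,
computed with the distorted waves of stage $\nu$, vanishes throughout the
window. It cannot be solved by a Fourier transform, because $\Phi_{n}-nk$
need not be bounded. We shall expand around each site separately and iterate
on the error.

We work with smooth $\pi$-periodic functions of real $k$ for which the Gevrey
norm
\[
\|g\|_{\cal G}=\sum_{p\ge0}\frac{\sup|g^{(p)}|}{(p!)^{2}}
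\]
is finite. By Leibniz's rule they form a Banach algebra $\cal G$. If
$g=\sum_{j}\hat g_{j}e^{-2ijk}$, then $|j|^{p}|\hat g_{j}|\le\sup|g^{(p)}|$.
Since $\sum_{p}|j|^{p}/(p!)^{2}\ge\cosh\sqrt{|j|}$, it follows that
\begin{equation}
|\hat g_{j}|\le2e^{-\sqrt{|j|}}\,\|g\|_{\cal G}.
\label{fourier}
\end{equation}

We need cut-offs $\chi_{\nu}$ equal to one on $J(r_{\nu}-2\delta_{\nu})$ and
supported, modulo $\pi$, in $J(r_{\nu}-\delta_{\nu})$. Take a bump function
of unit integral whose $p$-th derivative is bounded by $C^{p+1}(p!)^{3/2}$.
Rescale it to width $\delta_{\nu}/4$ and convolve it with the indicator of
$J(r_{\nu}-3\delta_{\nu}/2)$. The result satisfies
$\|\chi_{\nu}\|_{\cal G}\le C\sum_{p}(C/\delta_{\nu})^{p}/\sqrt{p!}\le M_{\nu}$.

Let $F$ be holomorphic in $\Omega(r_{\nu})$. For $y\le\delta_{\nu}/2$,
Cauchy's estimates give
\[
\|\chi_{\nu}F\|_{\cal G}\le\|\chi_{\nu}\|_{\cal G}\;e^{1/y}
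\sup\{|F(k)|:{\rm dist}(k,J(r_{\nu}-\delta_{\nu}))\le y\}.
\]
This implies
\begin{equation}
\|\chi_{\nu}F\|_{\cal G}\le M_{\nu}|F|_{r_{\nu}},\qquad
\|\chi_{\nu}(e^{iF}-1)\|_{\cal G}\le
\exp\Bigl(M_{\nu}\sqrt{|F|_{r_{\nu}}}\Bigr)-1,
\label{gevrey}
\end{equation}
where the second bound requires $F$ to be real on the real axis, but not to
be small. To prove it, put $t=|F|_{r_{\nu}}$ and
$y=\delta_{\nu}/[2(1+\sqrt t)]$. On the relevant set
$|\im F|\le2ty/\delta_{\nu}\le\sqrt t$, so $|e^{iF}-1|\le te^{\sqrt t}$. The
norm is then at most $M_{\nu}t\,e^{M_{\nu}\sqrt t}$, and one concludes with
the inequality $x\le e^{\sqrt{2x}}-1$.

We first solve the problem for the clean lattice. A real sequence cannot have
independent Fourier components at $k$ and $\pi-k$, and this is where both
kinds of disorder are used. The vector
\[
b(k)=\frac{2i\sin k}{s(k)+s(\pi-k)}
\left(1,\,-\frac{s(\pi-k)}{U}\,e^{ik}\right)
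\]
is well defined because $s$ has a constant sign. By~(\ref{coupling}),
$c(k)\cdot b(k)=1$ and $c(k)\cdot\overline{b(\pi-k)}=0$. For $g\in\cal G$,
let $V_{j}(g)\in\mathbb R^{2}$ be twice the real part of the $j$-th Fourier
coefficient of $\chi_{0}bg$. Then
\[
\sum_{j}V_{j}(g)e^{-2ijk}=(\chi_{0}bg)(k)+\overline{(\chi_{0}bg)(\pi-k)},
\]
and consequently
\begin{equation}
g=\sum_{j}c\cdot V_{j}(g)\,e^{-2ijk}\ \mbox{ on }J(r_{1}),\qquad
|V_{j}(g)|\le Ce^{-\sqrt{|j|}}\|g\|_{\cal G}.
\label{clean}
\end{equation}

We now turn to a stage $\nu\ge1$. Write
$e^{-2ijk}e_{m}=\gamma_{m,j}\,e_{m+j}$, that is,
\[
\gamma_{m,j}=\exp[2i(\Phi_{m+j}-\Phi_{m}-jk)]
=\prod_{\mu=1}^{\nu}\exp\bigl(iF^{\mu}_{m,j}\bigr).
\]
Here $F^{\mu}_{m,j}$ is the change of $2(\Phi_{m+j}-\Phi_{m})$ between stages
$\mu-1$ and $\mu$, so that $|F^{\mu}_{m,j}|_{r_{\mu}}\le2|j|t_{\mu}$. Let
$c_{n}^{\mu}$ be the value of $c_{n}$ at stage $\mu$. The periodic functions
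\[
\tilde\gamma_{m,j}=\prod_{\mu=1}^{\nu}
\Bigl[1+\chi_{\mu}\bigl(e^{iF^{\mu}_{m,j}}-1\bigr)\Bigr],\qquad
\tilde c_{n}=\chi_{0}c+\sum_{\mu=1}^{\nu}\chi_{\mu}(c_{n}^{\mu}-c_{n}^{\mu-1})
\]
coincide with $\gamma_{m,j}$ and $c_{n}$ on $J(r_{\nu}-2\delta_{\nu})$.
By~(\ref{gevrey}),
\begin{equation}
\|\tilde\gamma_{m,j}-1\|_{\cal G}\le e^{\kappa_{\nu}\sqrt{|j|}}-1,\quad
\|\tilde c_{n}-\chi_{0}c\|_{\cal G}\le\kappa_{\nu},\quad
\kappa_{\nu}=\sum_{\mu=1}^{\nu}M_{\mu}\sqrt{t_{\mu}}.
\label{kappa}
\end{equation}

On bounded sequences $G=(G_{n})$ of elements of $\cal G$ we define two
real-linear operators,
\[
({\cal L}G)_{n}=\sum_{j}V_{j}(G_{n-j}),\qquad
({\cal K}G)_{n}=\sum_{j}
(\chi_{0}c\,\tilde\gamma_{n-j,j}-\tilde c_{n})\cdot V_{j}(G_{n-j}).
\]
The first is bounded, with values in $\ell^{\infty}(\mathbb Z,\mathbb R^{2})$.
The second acts on $\ell^{\infty}(\mathbb Z,{\cal G})$. For
$\kappa_{\nu}\le1/2$, Eqs.~(\ref{clean}) and~(\ref{kappa}) give
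\begin{equation}
\|{\cal K}\|\le C\sum_{j}e^{-\sqrt{|j|}}
\Bigl(e^{\kappa_{\nu}\sqrt{|j|}}-1+\kappa_{\nu}\Bigr)\le C\kappa_{\nu},
\label{contraction}
\end{equation}
with $C$ independent of $\nu$.

On $J(r_{\nu}-2\delta_{\nu})$, Eq.~(\ref{clean}) implies
$G_{m}e_{m}=\sum_{j}c\cdot V_{j}(G_{m})\,\gamma_{m,j}\,e_{m+j}$. Summing over
$m$ and collecting the terms with $m+j=n$, we obtain
\begin{equation}
\sum_{n}G_{n}e_{n}=\sum_{n}\left[c_{n}\cdot({\cal L}G)_{n}
+({\cal K}G)_{n}\right]e_{n}.
\label{identity}
\end{equation}
The rearrangement is legitimate for distributions. Indeed, after two
integrations by parts against $e_{m}$, the term $(m,j)$ applied to a test
function is $O\bigl((1+m^{2})^{-1}(1+j^{2})e^{-\sqrt{|j|}}\bigr)$.

If $\kappa_{\nu}$ is small enough, then $\|{\cal K}\|\le1/2$ and we can take
$G=(1-{\cal K})^{-1}(\chi_{\nu}g)$ in~(\ref{identity}). This shows that
\begin{equation}
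f=-{\cal L}(1-{\cal K})^{-1}(\chi_{\nu}g)
\label{counterterm}
\end{equation}
is a real solution of~(\ref{criterion}), with
$\sup|f_{n}|\le M_{\nu}\varepsilon_{\nu}$.

\subsection{Generation of the corrected disorder}

At stage $0$ we choose $f=\sigma\xi$. Condition~(\ref{criterion}) holds
because, in the sense of distributions,
\[
\sum_{n}e^{-2ink}\,c\cdot\xi_{n}
=\sum_{l}e^{-2ilk}\,(\hat\alpha^{T}c)\cdot Y_{l},
\]
and $\hat\alpha^{T}c=0$ on $J(r_{0})$ by~(\ref{born}). Thus $t_{1}\le C\sigma$
and $\varepsilon_{1}\le C\sigma^{2}$.

At all later stages we use~(\ref{counterterm}), and~(\ref{step}) becomes
\[
t_{\nu+1}\le M_{\nu}\varepsilon_{\nu},\qquad
\varepsilon_{\nu+1}\le M_{\nu}\varepsilon_{\nu}^{2}.
\]
Since $\log M_{\nu}=O(\nu^{4})$, the product $\prod_{\nu}M_{\nu}^{2^{-\nu}}$
converges. As long as the iteration runs, we therefore have
\[
\varepsilon_{\nu}\le(C\sigma^{2})^{2^{\nu-1}},\qquad
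\kappa_{\nu}\le C\sqrt\sigma,\qquad
\sum_{\mu=1}^{\nu}\frac{t_{\mu}}{\delta_{\mu}}\le C\sigma,\qquad
\sum_{\mu=1}^{\nu}M_{\mu}\varepsilon_{\mu}\le C\sigma^{2},
\]
for small $\sigma$ and with constants independent of $\nu$. These bounds
imply all the smallness assumptions needed for the next step. By induction
the iteration never stops. The sequences $v,B,\varphi$ converge uniformly on
$\Omega(r_{0}/2)$, and $X\to0$.

The leading correction can be identified. In the first step $z$ is linear in
$\sigma$, so at stage $1$ one has $g=\sigma^{2}g^{(2)}+O(\sigma^{3})$, with
$g^{(2)}$ quadratic in $\xi$. By~(\ref{contraction}), the next counterterm is
$\sigma^{2}w+O(\sigma^{5/2})$, where $w=-{\cal L}(\chi_{1}g^{(2)})$. The
remaining ones add up to $O(\sigma^{4})$.

It remains to examine the dependence on $Y$. Eqs.~(\ref{series})
and~(\ref{counterterm}) contain only differences of the $\Phi_{n}$, so every
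step commutes with lattice translations. Every step is also continuous for
site-by-site convergence of bounded sequences, locally uniform in $k$. For
$f$ this follows from the uniform convergence of the series defining
$\cal L$, $\cal K$ and $(1-{\cal K})^{-1}$. For $z$ it follows
from~(\ref{series}) off the real axis, and then everywhere by Vitali's
theorem. The uniform limit inherits both properties. Finally, $Y=0$ gives
$f=z=0$ at every stage. We have proved the following result.

\begin{theorem}
\label{th1}
Let $\Lambda$ vanish in a neighbourhood of the compact set $J\subset(0,\pi)$.
For every sufficiently small $\sigma$ there is a map $Y\mapsto v$ which
commutes with translations, is continuous in the product topology, sends $0$
to $0$, and satisfies
\begin{equation}
v_{n}=\sigma\xi_{n}+\sigma^{2}w_{n}+O(\sigma^{5/2})
\label{disorder}
\end{equation}
uniformly, with $w$ bounded and independent of $\sigma$. For every $Y$ and
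every $k\in\Omega(r_{0}/2)$,
\begin{equation}
A(k,v_{n})=B_{n+1}R(\varphi_{n})B_{n}^{-1},\qquad
\|B_{n}-1\|+|\varphi_{n}-k|+|\partial_{k}\varphi_{n}-1|\le C\sigma .
\label{rotation}
\end{equation}
Here $B_{n}$ and $\varphi_{n}$ are holomorphic, and for real $k$ one has
$B_{n}\in SU(1,1)$ and $\varphi_{n}\in\mathbb R$.
\end{theorem}

From now on $v$ denotes this corrected disorder. Being a
translation-covariant function of independent variables, it is stationary and
mixing in the sense of ergodic theory. Its mean is $O(\sigma^{2})$. Its self-
and cross-correlators differ from the prescribed ones by $O(\sigma^{3})$,
uniformly in the distance.

\section{Nature of the electronic states}
\label{states}

\subsection{The extended states}
\label{extended}

Eq.~(\ref{rotation}) shows that the transfer matrices are uniformly bounded
for $k\in J(r_{0}/2)$, so that $\lambda=0$ there. The two columns of
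${\bf P}B_{n}R(\Phi_{n})$ define solutions $\psi_{\pm}$ of~(\ref{kp}). They
are holomorphic in $k$, and their Wronskian is $\det{\bf P}\ne0$. For real
$k$ they are bounded and complex conjugate to each other. For $\im k\neq0$
they decay exponentially at opposite ends of the line.

The Green function is the product of these two solutions divided by their
Wronskian. It therefore stays locally bounded as the energy approaches the
window from either side. By Stone's formula, the spectrum in $J(r_{0}/2)$ is
purely a.c. for every realisation. The same holds on the half-line $x>0$ with
any self-adjoint boundary condition, because for real $k$ neither of the
independent, conjugate solutions $\psi_{\pm}$ can satisfy a real boundary
condition.

The correction opens no gaps. Almost surely, $Y$ is arbitrarily close to zero
on arbitrarily long stretches of each half-line. By Theorem~\ref{th1} the
same is true of $v$. On these stretches the solutions are close to Bloch
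waves, and cutting them off slowly gives a Weyl sequence. Hence the spectrum
almost surely contains the whole clean band.

\subsection{The localisation length}

We now show that~(\ref{born}) still gives the leading term of $\lambda$.
Rigorous second-order formulae are known for independent potentials~\cite{PF}
and under strong mixing hypotheses~\cite{CS,SSB}. We cannot appeal to them,
because our correction depends on $\sigma$ and on the whole noise sequence.
Instead we combine a pointwise upper bound with an identity for the energy
average.

\paragraph{Complex energies.}
We first recall some facts from Kotani's theory~\cite{Kot84}, with the short
proofs needed for our model. For $\im E>0$, let $\psi$ be the solution which
is square-integrable at $+\infty$, normalised by $\psi(0)=1$. Let
$\mathfrak m_{n}=\psi'(d_{n}^{-})/\psi(d_{n})$. By compactness of the set of
realisations, $\mathfrak m_{n}$ ranges over a compact subset of the upper
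half-plane. Green's identity gives
\[
|\psi(d_{1})|^{2}\im\mathfrak m_{1}
=\im\mathfrak m_{0}-\im E\int_{0}^{d_{1}}|\psi|^{2}dx .
\]
The integral is bounded below, since $\psi$ is a free wave with $\psi(0)=1$.
Taking logarithms and using stationarity, we see that $\psi$ decays
exponentially, necessarily at the rate $\lambda$, and that
\begin{equation}
\lambda=-\langle\log|\psi(d_{1})|\rangle\ge
C^{-1}\im E\,\langle1/\im\mathfrak m_{0}\rangle .
\label{kotani}
\end{equation}
In particular $\lambda(k)=\lambda(\bar k)$ is harmonic off the real axis. It
is subharmonic across the axis~\cite{CrS}. Locally it is thus the sum of a
harmonic function and of the logarithmic potential of a finite measure
$\cal N$ on the axis. It follows that
\begin{equation}
\lambda(x+iy)-\lambda(x)=\frac12\int\log
\Bigl[1+\frac{y^{2}}{(x-x')^{2}}\Bigr]d{\cal N}(x')+O(y)=O(y)
\label{normal}
\end{equation}
wherever the maximal function of $\cal N$ is finite, hence for almost every
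$x$.

\paragraph{The energy average.}
Let $k=x+iy$, with $x$ in a compact subinterval of $(0,\pi)$ and $y>0$ small,
and write $A(k,v_{n})=R(k)(1+F_{n})$. The slope of a vector $(z_{n},1)$
evolves according to
\[
z_{n+1}=e^{2ik}\,
\frac{(1+F_{n,11})z_{n}+F_{n,12}}{1+F_{n,22}+F_{n,21}z_{n}}.
\]
If $y\ge C_{0}\sigma$ with $C_{0}$ large, this map contracts a disc of radius
$C\sigma/y\le1$ into itself. Its stationary solution obeys
$z_{n+1}=e^{2ik}[z_{n}+\sigma c\cdot\xi_{n}+O(\sigma^{2}/y)]$, so that
\[
z_{0}=\sigma\sum_{l\ge1}e^{2ikl}\,c\cdot\xi_{-l}+O(\sigma^{2}/y^{2}).
\]
The corresponding vector grows, and therefore
$\lambda=y+\langle\log|1+F_{0,22}+F_{0,21}z_{0}|\rangle$. Expanding the
logarithm gives $\lambda=\lambda_{2}+O(\sigma^{3}/y^{2})$, where
\[
\lambda_{2}=y+\langle\log|1+F_{0,22}|\rangle+\sigma^{2}\re\sum_{l\ge1}
e^{2ikl}\langle(c^{*}\cdot\xi_{0})(c\cdot\xi_{-l})\rangle .
\]
The same error bound holds for $y<C_{0}\sigma$, where both $\lambda$ and
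$\lambda_{2}$ are $O(\sigma)$.

The function $\lambda_{2}$ is harmonic for $y>0$ and continuous up to $y=0$.
On the axis $|1+F_{22}|^{2}=1+|F_{12}|^{2}$, so its second term equals
$\frac12\sigma^{2}\langle|c\cdot\xi_{0}|^{2}\rangle+O(\sigma^{3})$. Summing
the correlators, we find $\lambda_{2}(x)=\sigma^{2}\Lambda(x)+O(\sigma^{3})$.

Given $\zeta\in C_{c}^{\infty}(0,\pi)$, put
$\tilde\zeta=\vartheta(y)[y\zeta(x)-y^{3}\zeta''(x)/6]$, where $\vartheta$ is
a fixed cut-off equal to one near $y=0$. Then
$\nabla^{2}\tilde\zeta=O(y^{3})$. For small $y_{0}>0$, Green's formula gives
\[
\int\zeta(x)\,(\lambda-\lambda_{2})(x+iy_{0})\,dx=
-\iint_{y>0}(\lambda-\lambda_{2})(x+iy+iy_{0})\,\nabla^{2}\tilde\zeta\,dx\,dy ,
\]
which is $O(\sigma^{3})$ uniformly in $y_{0}$. Letting $y_{0}\to0$, with the
help of~(\ref{normal}) and bounded convergence, we obtain
\begin{equation}
\int\zeta\lambda\,dk=\sigma^{2}\int\zeta\Lambda\,dk+O(\sigma^{3}).
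\label{average}
\end{equation}

\paragraph{The upper bound.}
Let $k$ be real. We compare the chain with an uncorrelated one by means of
Gordin's decomposition~\cite{Gordin}. For $|\tau|=1$, the quotient of
$\sum_{j}\alpha_{j}(x^{j}-\tau^{j})$ by $x-\tau$ has summable Laurent
coefficients, because $\sum|j|\|\alpha_{j}\|<\infty$. Replacing $x$ with the
lag operator, we get
\[
\xi_{n}=\Bigl(\sum_{j}\alpha_{j}\tau^{j}\Bigr)Y_{n}+\tau\xi'_{n+1}-\xi'_{n},
\]
with $\xi'$ a bounded linear filter of $Y$. We use $\tau=e^{-2ik}$ for the
upper off-diagonal entry of $\Gamma\xi_{n}$ and $\tau=1$ for the diagonal.
This gives
\[
\Gamma\xi_{n}=X^{\circ}_{n}+R(k)^{-1}Z^{\circ}_{n+1}R(k)-Z^{\circ}_{n},
\]
where $Z_{n}^{\circ}\in su(1,1)$ is bounded and stationary, $X_{n}^{\circ}$
is a linear function of $Y_{n}$ alone, and
$\langle|X^{\circ}_{n,12}|^{2}\rangle=2\Lambda$. By~(\ref{disorder}),
\begin{equation}
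e^{-\sigma Z^{\circ}_{n+1}}A(k,v_{n})e^{\sigma Z^{\circ}_{n}}
=R(k+\sigma^{2}\omega)\,e^{\sigma X_{n}^{\circ}}
\left[1+\sigma^{2}S_{n}+o(\sigma^{2})\right].
\label{comparison}
\end{equation}
Here $S_{n}$ is a bounded stationary function of $Y$, independent of
$\sigma$. The real number $\omega$ is chosen so that the diagonal of $S_{n}$
has zero mean.

Let $Q_{n}$ be the product of the first $n$ independent matrices
$R(k+\sigma^{2}\omega)e^{\sigma X_{m}^{\circ}}$. Since
$\langle X^{\circ}_{m}\rangle=0$, one has
$\langle\|Q_{n}\|^{4}\rangle\le Ce^{C\sigma^{2}n}$. The product of the first
$n$ matrices~(\ref{comparison}) is $Q_{n}D_{n}$, where
\[
D_{n+1}=\left[1+\sigma^{2}Q_{n}^{-1}(S_{n}+o(1))Q_{n}\right]D_{n}.
\]
A bounded change of basis does not alter $\lambda$, so~(\ref{lyap}) gives
\begin{equation}
N\lambda\le\langle\log\|Q_{N}\|\rangle+\langle\log\|D_{N}\|\rangle .
\label{split}
\end{equation}
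Taking $N\simeq\sigma^{-2}$ and using
$\log\|D_{N}\|\le C\sigma^{2}\sum_{n<N}\|Q_{n}\|^{2}$, we find
$\lambda\le C\sigma^{2}$, uniformly on compact subsets of $(0,\pi)$.

For the sharp bound we fix $k\ne\pi/2$, a number $t>0$ and an integer $L$. We
let $\sigma\to0$, with $N$ a multiple of $L$ and $N\sigma^{2}\to t$. The
first term of~(\ref{split}) is treated as in~\cite{PF}. Let $\theta_{n}$ be
the phase of the first component of
$Q_{n}(e^{i\theta_{0}},e^{-i\theta_{0}})^{T}$. In one step the logarithm of
its modulus grows by
\[
\sigma\re\bigl(X^{\circ}_{n,12}e^{-2i\theta_{n}}\bigr)
+\tfrac12\sigma^{2}|X^{\circ}_{n,12}|^{2}+O(\sigma^{3}),
\]
plus terms $\sigma^{2}e^{\pm2i\theta_{n}}$ and
$\sigma^{2}e^{\pm4i\theta_{n}}$ whose coefficients depend only on $Y_{n}$.
The angle $\theta_{n}$ is independent of $Y_{n}$. Moreover
$\theta_{n+1}=\theta_{n}+k+O(\sigma)$, so
$\sum_{n<N}e^{2ip\theta_{n}}=O(1+N\sigma)$ for $p=1,2$. The mean total growth
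is thus $t\Lambda+o(1)$, uniformly in $\theta_{0}$. The average of the growth
over $\theta_{0}$ is $\log|Q_{N,11}|$, and $\|Q_{N}\|\le2|Q_{N,11}|$. Hence
\[
\langle\log\|Q_{N}\|\rangle\le t\Lambda+\log2+o(1).
\]

For the second term we divide the chain into blocks of $L$ sites. In the
block starting at $n$ one has $Q_{n+m}=R(mk)[1+O(L\sigma)]Q_{n}$. We apply to
each block the inequality
\[
\log\Bigl\|\prod_{m}(1+{\cal E}_{m})\Bigr\|\le
\Bigl\|\sum_{m}{\cal E}_{m}\Bigr\|+\Bigl(\sum_{m}\|{\cal E}_{m}\|\Bigr)^{2},
\]
which follows by expanding the product and using $e^{x}-x\le e^{x^{2}}$. The
Cauchy-Schwarz inequality and the bound on $\langle\|Q_{n}\|^{4}\rangle$ then
give
\[
\langle\log\|D_{N}\|\rangle\le Cte^{Ct}\,
\Bigl\langle\Bigl\|\frac1L\sum_{m=0}^{L-1}R(mk)^{-1}S_{m}R(mk)\Bigr\|^{2}
\Bigr\rangle^{1/2}+o(1).
\]
The average on the right tends to zero as $L\to\infty$, by the mean ergodic
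theorem. Indeed, the diagonal of $S$ has zero mean, and $e^{\pm2ik}\neq1$ is
not an eigenvalue of a mixing shift. Letting $\sigma\to0$, then $L\to\infty$
and finally $t\to\infty$ in~(\ref{split}), we obtain
$\limsup\lambda/\sigma^{2}\le\Lambda$.

The positive part of $\lambda/\sigma^{2}-\Lambda$ therefore tends to zero in
$L^{1}_{\rm loc}$, by bounded convergence. By~(\ref{average}) with
$\zeta\geq0$, so does its negative part. This proves the following result.

\begin{theorem}
\label{th2}
For the corrected disorder, $\lambda(k)=0$ for all $k\in J$ and all
sufficiently small $\sigma$. For every compact $I\subset(0,\pi)$,
\[
\lim_{\sigma\to0}\int_{I}
\left|\frac{\lambda(k)}{\sigma^{2}}-\Lambda(k)\right|dk=0 .
\]
\end{theorem}

The anomaly at $k=\pi/2$ found in~\cite{HIT10} is compatible with this
statement, since it affects an interval which shrinks with $\sigma$.

\subsection{The localised states}

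Let $I\subset(0,\pi)\setminus\{\pi/2\}$ be a compact interval on which
$\Lambda>0$. Theorem~\ref{th2} still allows extended states on a small subset
of $I$. We exclude a.c. spectrum there by using rare Bragg mirrors, in the
spirit of~\cite{KKS}, together with an argument of Last and Simon~\cite{LS}.

Fix $k_{0}\in I$ and choose a unit vector $\upsilon\in\mathbb C^{2}$ such
that
\[
\beta:=\tfrac12\,c(k_{0})\cdot\hat\alpha(k_{0})\upsilon
=\sqrt{\Lambda(k_{0})/2}.
\]
The admissible noise $Y_{n}=\re(\upsilon e^{2ik_{0}n})$ produces
$\xi^{\circ}_{n}=\re[\hat\alpha(k_{0})\upsilon e^{2ik_{0}n}]$. Almost surely,
each half-line therefore contains arbitrarily long stretches on which, after
a translation, $v_{n}=\sigma\xi_{n}^{\circ}+O(\sigma^{2})$.

On such a stretch, and for $|k-k_{0}|\le\sigma^{2}$, consider the matrices
$R(k_{0})^{-n-1}A(k,v_{n})R(k_{0})^{n}$. Their first-order parts consist of
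the off-diagonal constant $\sigma\beta$ and of terms oscillating as
$e^{\pm2ik_{0}n}$ or $e^{\pm4ik_{0}n}$. A product of $L$ consecutive ones
equals
\[
1+\sigma L\left[\beta\begin{pmatrix}0&1\\1&0\end{pmatrix}
+O(1/L)+O(L\sigma)\right].
\]
Take $L$ large and then $\sigma$ small, uniformly in $k_{0}\in I$, so that in
the basis $(1,\pm1)$ the entries of the error in the bracket are below
$\beta/4$. In this basis each product preserves the cone $|x_{2}|\le|x_{1}|$
and multiplies $|x_{1}|$ by at least $1+\sigma L\beta/2$. The transfer
matrices ${\bf T}_{n,m}$ from $d_{m}^{-}$ to $d_{n}^{-}$ across these
stretches thus become arbitrarily large, uniformly for
$|k-k_{0}|\le\sigma^{2}$.

Let $\psi_{D},\psi_{N}$ be the solutions with Dirichlet and Neumann data at
$0^{-}$, and let $\varrho_{D},\varrho_{N}$ be the corresponding spectral
measures of the right half-line. The barriers are repulsive, so the diagonal
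Green functions at energy $-1$ are at most one:
\[
\int\frac{\psi_{D,N}(x,E)^{2}}{E+1}\,d\varrho_{D,N}(E)\le1
\qquad\mbox{for all }x>0 .
\]
For energies near $I$, the derivative $\psi'(d_{n}^{-})$ is a bounded
combination of $\psi(d_{n})$ and $\psi(d_{n+1})$. Put
$\varrho=\min(\varrho_{D},\varrho_{N})$. In a neighbourhood of $I$ we then
have $\int\|{\bf T}_{n,0}\|^{2}d\varrho\le C$. Since
$\|{\bf T}_{n,m}\|\le\|{\bf T}_{n,0}\|\|{\bf T}_{m,0}\|$, it follows that
$\int\|{\bf T}_{n,m}\|\,d\varrho\le C$ for all $n,m\geq0$.

This forces $\varrho$ to vanish on $|k-k_{0}|\le\sigma^{2}$ and, by a finite
covering, on $I$. The a.c. parts of $\varrho_{D}$ and $\varrho_{N}$ are
mutually equivalent, so both vanish on $I$. The same reasoning applies to the
left half-line. Joining the two halves is a finite-rank change of the
resolvent, so the whole line has no a.c. spectrum in $I$ either.

Suppose now that $\lambda=0$ on a subset of $I$ of positive measure.
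By~(\ref{kotani}) and~(\ref{normal}), $\langle1/\im\mathfrak m_{0}\rangle$
stays bounded as one approaches almost any point of this subset. By Fatou's
lemma and Fubini's theorem, almost surely $\im\mathfrak m_{0}(E+i0)>0$ on a
set of positive measure in $I$. This function is $\pi$ times the density of
the a.c. part of $\varrho_{D}$, which is a contradiction. Hence $\lambda>0$
almost everywhere in $I$.

Finally we apply Kotani's averaging argument~\cite{Kot86}. By Oseledets'
theorem, almost surely and for almost every energy in $I$, one solution
decays exponentially at $+\infty$ and all those independent of it grow
exponentially. The average of the half-line spectral measures over the
boundary condition is absolutely continuous, so almost none of them charges
the exceptional energies. Generalised eigenfunctions are polynomially
bounded, and must therefore decay. Together with Sec.~\ref{extended}, this
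establishes the following result.

\begin{theorem}
\label{th3}
Let $J$ and $I$ be as above and let $\sigma$ be sufficiently small. Then
$\lambda>0$ almost everywhere in $I$. With probability one, the spectrum
of~(\ref{kp}) with the corrected disorder contains the whole clean band, is
purely a.c. in $J$, and is purely singular in $I$. On the half-line, for
almost every boundary condition, it is purely a.c. in $J$ and dense pure
point in $I$, with exponentially decaying eigenfunctions.
\end{theorem}

Consider a point which separates an interval where $\Lambda=0$ from one where
$\Lambda>0$. The sets $J$ and $I$ can be taken as close to it as we wish. For
small $\sigma$ the a.c. spectrum then ends between them, at a point interior
to the spectrum. Each such effective mobility edge is thus the limit, as
$\sigma\to0$, of true ones.

\subsection{Models with a single kind of disorder}

Sec.~\ref{design} used only the analyticity and the $SU(1,1)$ symmetry of
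$A$, the identity $A(k,0)=R(k)$, and Eq.~(\ref{clean}). If $J$ is disjoint
from $\pi-J$, one kind of disorder is enough. In that case $c$ is a non-zero
scalar and we take $b=1/c$. Eq.~(\ref{clean}) holds because, for small
$r_{0}$, the function $\chi_{0}(\pi-k)$ vanishes on $J(r_{1})$.
Theorem~\ref{th1} and Sec.~\ref{extended} therefore apply to purely
compositional and to purely structural disorder.

They also apply to the Anderson model
$\psi_{n+1}+\psi_{n-1}+u_{n}\psi_{n}=2\cos k\,\psi_{n}$ studied in~\cite{IK}.
There the columns of $\bf P$ are $(1,e^{\mp ik})$, and $c=-1/(2i\sin k)$.
Take an interval $J\subset(0,\pi/2)$, a non-zero scalar filter with
$\hat\alpha=0$ near $J$, and independent signs $Y_{n}=\pm1$. Then $u_{0}$ is
a continuous function of the sequence of signs. It is not constant, because
$\xi_{0}$ takes the values $\pm\sum_{j}|\alpha_{j}|$. For every sequence of
signs the interval $2\cos J$ lies in the spectrum, since the solutions are
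bounded, and the spectrum there is purely a.c.

Absolutely continuous spectrum is thus compatible with the Bernoulli shift,
and not only with weak mixing as in~\cite{Avila}. The zeros of $\lambda$,
which are discrete for H\"older functions of the signs~\cite{ADZ}, can fill
an interval for continuous ones. There is no conflict with~\cite{Kot84},
since a mixing sequence can be determined by its past; band-limited noise is
an example.

\section{Transport properties}
\label{transport}

Let the corrected disorder occupy the cells $0\le n<N$ between two clean
Kronig-Penney leads. The columns of $\bf P$ are the Bloch waves of the leads,
which carry opposite currents of equal size. With
${\cal A}=A(k,v_{N-1})\cdots A(k,v_{0})$, the transmission coefficient is
therefore
\[
T_{N}(k)=\frac{1}{|{\cal A}_{11}|^{2}}=\frac{1}{1+|{\cal A}_{12}|^{2}}.
\]
For $k\in J$, Eq.~(\ref{rotation}) gives
${\cal A}=B_{N}R(\Phi_{N})B_{0}^{-1}$, so that $|{\cal A}_{12}|\le C\sigma$.
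Hence
\begin{equation}
T_{N}(k)\ge1-C\sigma^{2}\qquad
\mbox{for all $k\in J$, all $N$ and all realisations.}
\label{transmission}
\end{equation}
The residual reflection comes only from the matrices $B_{0}$ and $B_{N}$,
that is, from the two contacts.

At any energy in the band one has
$|{\cal A}_{11}|\le\|{\cal A}\|\le2|{\cal A}_{11}|$, and so
$-(2N)^{-1}\log T_{N}\to\lambda$ almost surely. By Theorem~\ref{th3} the
transmission decays exponentially at almost every energy in $I$, at a rate
described by Theorem~\ref{th2}. A filter with a fourth-order residue has both
a pass band and a stop band only for $\sigma^{-2}\ll N\ll\sigma^{-4}$.
Eq.~(\ref{transmission}) removes the upper limit on the length.

\section{Conclusions}
\label{conclusions}

We have shown that the transparency windows predicted by the second-order
theory of the Kronig-Penney model become exact after a stationary correction
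of the disorder of relative size $O(\sigma)$. The corrected disorder is
mixing and keeps the prescribed correlators to leading order. It produces
extended states in the chosen windows, and singular spectrum with the
predicted leading-order exponent in the localisation windows. The two kinds
of disorder together make it possible to treat the windows at $k$ and $\pi-k$
simultaneously.

These results concern the corrected disorder, and not the linearly filtered
noise itself. Rectangular power spectra must be rounded at their edges. The
admissible values of $\sigma$ depend on the windows, and we have not tried to
optimise them. We have not determined the spectral type in the thin layers
between $J$ and $I$, near the band edges, or near $k=\pi/2$ when
$\Lambda(\pi/2)>0$. Convergence of $\lambda/\sigma^{2}$ at each fixed energy
in $I$, and pure point spectrum in $I$ on the whole line, also remain open.

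\end{document}
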